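\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\w}{\mathbf w}
\newcommand{\ff}{\mathbf f}

\begin{document}

\title{Nonautonomous shadowing without the Green operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Backes and Dragi\v cevi\'c proved that a small nonlinear perturbation of a linear difference equation with an exponential dichotomy has the Lipschitz shadowing property in every admissible Banach sequence space. We give a short, self-contained proof. The shadowing trajectory is the fixed point of an explicit map that recomputes each term of a sequence from that term and its two neighbours. The Green operator, the admissibility theorem and differential calculus are not used. A brief continuation argument then covers every perturbation size that the original statement allows.
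\end{abstract}

\keywords{Shadowing, nonautonomous systems, exponential dichotomies, contraction principle}
\subjclass[2020]{Primary: 37C50, 34D09; Secondary: 34D10.}
\maketitle

\section{Introduction}

Let $F_n\colon X\to X$, $n\in\Z$, be maps of a Banach space. A \emph{pseudotrajectory} is a sequence $(y_n)_{n\in\Z}$ whose errors $y_{n+1}-F_n(y_n)$ are small, and the \emph{shadowing problem} asks for an exact trajectory close to it. For hyperbolic diffeomorphisms the problem was solved by Anosov and Bowen, and analytic proofs were later found by Meyer and Sell~\cite{MS} and by Palmer~\cite{Pal88}; see~\cite{Pil99} for the history.

Backes and Dragi\v cevi\'c~\cite[Theorem 4]{BD19} treated $F_n=A_n+f_n$, where the linear operators $A_n$ admit an exponential dichotomy and the maps $f_n$ are bounded and have H\"older derivatives of norm at most $c$. They obtained Lipschitz shadowing and local uniqueness, with errors and distances measured in any admissible sequence space. Their proof combines an admissibility theorem of Sasu~\cite{Sasu}, the robustness of dichotomies, differentiation on a space of sequences and a Newton-type fixed point theorem.

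The simplest later proof known to us is due to the same authors~\cite[Theorems 3 and 4]{BD21}, and it only needs $f_n$ to be $c$-Lipschitz. It has a linear stage and a nonlinear stage. In the first, the Green operator $G$ is defined by a two-sided series. One bounds $G$ by a convolution lemma, checks that it solves the inhomogeneous linear equation, and quotes Sasu's theorem for the uniqueness of that solution. In the second, $G$ is used to build a contraction, provided that $c\|G\|<1$. More recent results under other hypotheses, by Dragi\v cevi\'c and Pituk~\cite{DP} and by Dragi\v cevi\'c and Onitsuka~\cite{DO}, also start from the solvability of inhomogeneous linear equations.

The point of this note is that the linear stage can be omitted. Let $P_n$ be the projections of the dichotomy, and replace each term $x_n$ of a sequence by
\begin{equation}\label{rule}
P_nF_{n-1}(x_{n-1})+A_n^{-1}(\Id-P_{n+1})\bigl(x_{n+1}-f_n(x_n)\bigr).
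\end{equation}
Thus the stable component is taken from the previous term and the unstable component from the next one. The sequences left unchanged are exactly the trajectories. For $c$ below an explicit threshold, the rule is a contraction in an equivalent norm. Existence, uniqueness and the Lipschitz estimate then follow together from one application of the contraction principle (Theorem~\ref{small}).

This proves the theorem of~\cite{BD19} in its usual form, with $c$ sufficiently small. Read literally, however, that theorem allows any $c$ for which the conclusion of the linear robustness theorem holds. Such a constant need not satisfy $c\|G\|<1$ (Example~\ref{ex}), so~\cite{BD21} does not cover it. We treat all these constants by a short additional argument (Theorem~\ref{full}). Neither result requires $f_n$ to be bounded or differentiable, or the errors to be small.

The devices we use are classical. Solving forwards in the stable direction and backwards in the unstable one, in an adapted norm, is the standard way to find the fixed point of a Lipschitz perturbation of a hyperbolic operator. For this, and for its use in autonomous shadowing, see Shub~\cite{Shub} and Yoccoz~\cite{Yoc}. Encoding hyperbolicity in a single operator goes back to Mather~\cite{Mat}. Theorem~\ref{full} uses the method of continuity (compare~\cite[Theorem 5.2]{GT}); a different continuation, along a differential equation in $l^\infty$, is applied to shadowing in~\cite[Theorem 3.1]{DO}. Our contribution is to arrange these ideas into a proof of the full theorem that uses no result from the theory of dichotomies.

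Section~\ref{prel} contains the definitions and Section~\ref{main} the proofs. In Section~\ref{appl} we use the local nature of~\eqref{rule} to shorten the derivation of the nonautonomous Grobman--Hartman theorem. Results from~\cite{BD19,BD21} are numbered as in the arXiv versions.

\section{Preliminaries}\label{prel}

\subsection{Banach sequence spaces}
An \emph{admissible Banach sequence space} is a Banach space $B$ of real sequences $\mathbf s=(s_n)_{n\in\Z}$ with three properties:
\begin{enumerate}
\item[(a)] if $\mathbf s'\in B$ and $|s_n|\le|s_n'|$ for all $n$, then $\mathbf s\in B$ and $\|\mathbf s\|_B\le\|\mathbf s'\|_B$;
\item[(b)] every shift $(s_n)_n\mapsto(s_{n+m})_n$ maps $B$ isometrically to itself;
\item[(c)] the characteristic function $\chi_{\{0\}}$ lies in $B$.
\end{enumerate}
We normalize so that $\|\chi_{\{0\}}\|_B=1$, which gives $|s_n|\le\|\mathbf s\|_B$. Examples include $l^\infty$, $c_0$ and $l^p$.

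For a Banach space $X$, let $X^\Z$ be the vector space of all sequences $\z=(z_n)_{n\in\Z}$ in $X$. Those with $(\|z_n\|)_n\in B$ form a subspace $X_B$, normed by $\|\z\|_B:=\|(\|z_n\|)_n\|_B$. We include the proof of a standard fact.

\begin{proposition}\label{complete}
The space $X_B$ is complete.
\end{proposition}

\begin{proof}
Suppose that $\sum_j\|\z^j\|_B<\infty$. The series $\sum_j(\|z^j_n\|)_n$ converges in $B$, hence in each coordinate, so $z_n:=\sum_jz_n^j$ exists. By (a), $\z\in X_B$ and $\|\z-\sum_{j<J}\z^j\|_B\le\sum_{j\ge J}\|\z^j\|_B\to0$. Thus every absolutely convergent series converges.
\end{proof}

\subsection{Exponential dichotomies}
Let $(A_n)_{n\in\Z}$ be invertible bounded operators on $X$ with $\sup_n\|A_n\|<\infty$. Define $\cA(m,n)$ for $m,n\in\Z$ by $\cA(n,n)=\Id$ and $\cA(m+1,n)=A_m\cA(m,n)$. The sequence admits an \emph{exponential dichotomy} if there are projections $P_n$ with $P_{n+1}A_n=A_nP_n$, and constants $C>0$ and $q=e^{-\lambda}\in(0,1)$, such that
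\[
\|\cA(n+k,n)P_n\|\le Cq^k,\qquad \|\cA(n-k,n)(\Id-P_n)\|\le Cq^k
\]
for $n\in\Z$ and $k\ge0$. On $X^\Z$ we put
\[
(\bA\x)_n=A_{n-1}x_{n-1},\qquad(\bP\x)_n=P_nx_n,\qquad\bQ=\Id-\bP.
\]
Then $\bP$ and $\bQ$ are complementary projections, and $\bA$ is a linear bijection of $X^\Z$ that commutes with them. Since $(\bA^k\x)_n=\cA(n,n-k)x_{n-k}$ for all $k\in\Z$, properties (a) and (b) give
\begin{equation}\label{ED}
\|\bA^k\bP\z\|_B\le Cq^k\|\z\|_B,\qquad\|\bA^{-k}\bQ\z\|_B\le Cq^k\|\z\|_B
\end{equation}
for $\z\in X_B$ and $k\ge0$. Here and below, a bound on the norm of a sequence includes the assertion that it lies in $X_B$.

\subsection{A fixed point theorem}
We use the contraction principle in the following form. If $Y$ is a nonempty complete metric space and $T\colon Y\to Y$ is $\theta$-Lipschitz with $\theta<1$, then $T$ has exactly one fixed point $x$, and
\begin{equation}\label{banach}
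d(T^ky,x)\le\frac{\theta^k}{1-\theta}\,d(Ty,y)\qquad\text{for $y\in Y$ and $k\ge0$.}
\end{equation}

\section{Main results}\label{main}

\subsection{Setup}
Fix an admissible space $B$ and a sequence $(A_n)_{n\in\Z}$ as above that admits an exponential dichotomy. Set
\[
a:=C(1+q),\qquad c_*:=\frac{1-q}{a}.
\]
Let $c\ge0$, let $f_n\colon X\to X$, $n\in\Z$, be $c$-Lipschitz maps, and consider the system
\begin{equation}\label{sys}
x_{n+1}=F_n(x_n):=A_nx_n+f_n(x_n),\qquad n\in\Z.
\end{equation}
Its solutions are called \emph{trajectories}. For $\x\in X^\Z$ write
\[
\ff(\x)_n:=f_{n-1}(x_{n-1}),\qquad E(\x):=\x-\bA\x-\ff(\x).
\]
So $E(\x)$ is the sequence of errors $x_n-F_{n-1}(x_{n-1})$, and the trajectories are the zeros of $E$. By (a) and (b),
\begin{equation}\label{lip}
\|\ff(\x)-\ff(\x')\|_B\le c\|\x-\x'\|_B\qquad\text{whenever $\x-\x'\in X_B$.}
\end{equation}

Following~\cite{BD19}, we call $\y\in X^\Z$ a \emph{$(\delta,B)$-pseudotrajectory} if $\|E(\y)\|_B\le\delta$. The system has the \emph{$B$-Lipschitz shadowing property} with constant $L>0$ if, for every $\varepsilon>0$ and every $(L\varepsilon,B)$-pseudotrajectory $\y$, some trajectory $\x$ satisfies $\|\x-\y\|_B\le\varepsilon$.

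\subsection{A lemma}
Consider the linear maps
\[
M:=\bA\bP+\bA^{-1}\bQ,\qquad R:=\bP-\bA^{-1}\bQ
\]
of $X^\Z$. Multiplying out, we find that
\begin{equation}\label{alg}
R(\Id-\bA)=\Id-M,\qquad(\bP-\bA\bQ)R=\Id.
\end{equation}

\begin{lemma}\label{norm}
The formula $|\z|:=\sup_{k\ge0}q^{-k}\|M^k\z\|_B$ defines a norm on $X_B$, and
\[
\|\z\|_B\le|\z|\le2C\|\z\|_B,\qquad|M\z|\le q|\z|,\qquad|R\z|\le a\|\z\|_B.
\]
\end{lemma}

\begin{proof}
We have $M^k=\bA^k\bP+\bA^{-k}\bQ$ and $M^kR=\bA^k\bP-\bA^{-k-1}\bQ$, so~\eqref{ED} gives the upper bounds for $|\z|$ and $|R\z|$. Taking $k=0$ gives $\|\z\|_B\le|\z|$, and replacing $k$ by $k+1$ gives $|M\z|\le q|\z|$.
\end{proof}

\subsection{Main results}

\begin{theorem}\label{small}
Let $c<c_*$. For every $\y\in X^\Z$ with $E(\y)\in X_B$ there is exactly one trajectory $\x$ of~\eqref{sys} with $\x-\y\in X_B$, and
\[
\|\x-\y\|_B\le\frac{\|E(\y)\|_B}{c_*-c}.
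\]
In particular, \eqref{sys} has the $B$-Lipschitz shadowing property with $L=c_*-c$.
\end{theorem}

\begin{proof}
Using the first identity in~\eqref{alg}, put
\[
T(\x):=\x-RE(\x)=M\x+R\ff(\x).
\]
In coordinates this is the rule~\eqref{rule}. By the second identity $R$ is injective, so the fixed points of $T$ are exactly the trajectories. For $\x,\x'\in Y:=\y+X_B$, Lemma~\ref{norm} and~\eqref{lip} give
\[
|T(\x)-T(\x')|\le(q+ac)|\x-\x'|,\qquad|T(\y)-\y|\le a\|E(\y)\|_B.
\]
Hence $T$ maps the complete metric space $Y$, with distance $|\x-\x'|$, into itself. It is a contraction because $1-(q+ac)=a(c_*-c)>0$. So $T$ has exactly one fixed point in $Y$, and~\eqref{banach} with $k=0$ gives the estimate.
\end{proof}

It remains to account for the way $c$ is specified in~\cite{BD19}. Call $c>0$ a \emph{robustness constant with bound $K>0$} if, for every sequence $(B_n)_{n\in\Z}$ of bounded operators with $\sup_n\|B_n-A_n\|\le c$,
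\begin{equation}\label{rob}
\|\z\|_B\le K\|\z-\bB\z\|_B\qquad\text{for all $\z\in X_B$,}
\end{equation}
where $(\bB\z)_n=B_{n-1}z_{n-1}$. In~\cite{BD19}, $c$ is chosen so that all these operators $\Id-\bB$ have inverses with a common bound $K$ (see Theorem 2, Section 3.1 and Lemma 3 there). It is therefore a robustness constant by definition.

We need not quote the existence of such constants. Indeed, let $0<c<c_*$ and apply Theorem~\ref{small} to $f_n=B_n-A_n$ and $\y=\z\in X_B$. The trajectory it provides must be $\mathbf 0$, so~\eqref{rob} holds with $K=1/(c_*-c)$.

\begin{theorem}\label{full}
Let $c$ be any robustness constant, with bound $K$. For every $\y\in X^\Z$ with $E(\y)\in X_B$ there is exactly one trajectory $\x$ of~\eqref{sys} with $\x-\y\in X_B$, and $\|\x-\y\|_B\le K\|E(\y)\|_B$.
\end{theorem}

\begin{proof}
Give $Y=\y+X_B$ the distance $\|\x-\x'\|_B$. For $t\in[0,1]$ define $E_t\colon Y\to X_B$ by
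\[
E_t(\x):=E(\y)+(\Id-\bA)(\x-\y)-t\bigl(\ff(\x)-\ff(\y)\bigr),
\]
so that $E_1=E$ on $Y$.

Given $\x,\x'\in Y$, choose by the Hahn--Banach theorem operators $D_n$ of rank at most one with $\|D_n\|\le c$ and $D_n(x_n-x_n')=f_n(x_n)-f_n(x_n')$. For $B_n=A_n+tD_n$ we have $E_t(\x)-E_t(\x')=(\Id-\bB)(\x-\x')$. Hence, by~\eqref{rob},
\begin{equation}\label{apriori}
\|\x-\x'\|_B\le K\|E_t(\x)-E_t(\x')\|_B.
\end{equation}

The map $E_0$ is onto: for $\w\in X_B$, Theorem~\ref{small} applied to the constant maps $v\mapsto w_{n+1}$ and the zero sequence solves $\z-\bA\z=\w$ in $X_B$. Suppose that $E_s$ is onto and $|t-s|cK<1$. By~\eqref{apriori}, $E_s$ has a $K$-Lipschitz inverse. For $\w\in X_B$, the equation $E_t(\x)=\w$ reads
\[
\x=E_s^{-1}\bigl(\w+(t-s)(\ff(\x)-\ff(\y))\bigr),
\]
and the right-hand side is a contraction of $Y$ by~\eqref{lip}. Thus $E_t$ is onto. After finitely many steps of equal length, $E_1$ is onto, so $E(\x)=\mathbf 0$ for some $\x\in Y$. Uniqueness and the estimate follow from~\eqref{apriori} with $t=1$.
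\end{proof}

\begin{corollary}[{\cite[Theorem 4]{BD19}}]\label{BD}
Let $c$ be a robustness constant, and let the maps $f_n$ be differentiable with $\|d_xf_n\|\le c$ for all $x\in X$ and $n\in\Z$. Then~\eqref{sys} has the $B$-Lipschitz shadowing property, and the shadowing trajectory is unique for every $\varepsilon>0$.
\end{corollary}

\begin{proof}
By the mean value inequality each $f_n$ is $c$-Lipschitz. Apply Theorem~\ref{full} and take $L=1/K$.
\end{proof}

\begin{remark}
The statement in~\cite{BD19} also assumes that the $f_n$ are uniformly bounded and have uniformly H\"older derivatives, and it asserts uniqueness only for small $\varepsilon$. So Corollary~\ref{BD} contains it.

To compare with~\cite{BD21}, let $G$ be the inverse of $\Id-\bA$ on $X_B$. If $c\|G\|<1$, the inequality $\|\z\|_B\le\|G\|(\|\z-\bB\z\|_B+c\|\z\|_B)$ gives~\eqref{rob} with $K=\|G\|/(1-c\|G\|)$. This is the constant obtained in~\cite{BD21}. That paper also treats trichotomies and more general sequences $(A_n)$, which we do not consider.
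\end{remark}

\begin{example}\label{ex}
Let $X=\R$, $A_0=4$ and $A_n=1/2$ for $n\ne0$. If $|B_n-A_n|\le1/4$ for all $n$, then $B_n\ne0$ and any product of $k$ consecutive $B_n$ has modulus at most $6(3/4)^k$. Hence $(B_n)$ admits an exponential dichotomy and $\|(\Id-\bB)^{-1}\|\le24$. The value $c=1/4$ is therefore allowed in~\cite{BD19} and in Theorem~\ref{full}. On the other hand $(G\chi_{\{0\}})_1=4$, so $c\|G\|\ge1$.
\end{example}

\section{Applications}\label{appl}

The nonautonomous Grobman--Hartman theorem originates with Palmer~\cite{Pal73}, and a discrete version is deduced from shadowing in~\cite[Theorem 5]{BD19}. We follow the construction of the conjugacy given there. The longest step of that proof is continuity, which becomes immediate with the rule~\eqref{rule}.

\begin{corollary}
Suppose that $c<c_*$, that each $F_n$ is a homeomorphism, and that $\delta:=\sup_{n,v}\|f_n(v)\|<\infty$. Then there is exactly one sequence of maps $h_m\colon X\to X$, $m\in\Z$, with
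\[
h_{m+1}\circ F_m=A_m\circ h_m\qquad\text{and}\qquad\sup_{m,v}\|h_m(v)-v\|<\infty.
\]
Each $h_m$ is a homeomorphism, and the supremum is at most $\delta/c_*$.
\end{corollary}

\begin{proof}
Consider~\eqref{sys} together with the linear system $x_{n+1}=A_nx_n$. A trajectory of either is a $(\delta,l^\infty)$-pseudotrajectory of the other. By Theorem~\ref{small}, applied to both systems, staying at bounded distance defines a bijection between their trajectories. In each system exactly one trajectory passes through a given point at time $m$, so this bijection induces bijections $h_m$ of $X$. They satisfy the conjugacy equation and the bound $\delta/c_*$. Any maps with the two displayed properties send each trajectory of~\eqref{sys} to a linear trajectory at bounded distance, which proves uniqueness.

Let $\y$ be the trajectory of~\eqref{sys} with $y_m=v$, and let $T$ be the rule~\eqref{rule} for the linear system. Then $(T^k\y)_m$ is a continuous function of $y_{m-k},\dots,y_{m+k}$, and hence of $v$. By~\eqref{banach} it converges to $h_m(v)$ uniformly in $v$, so $h_m$ is continuous. Exchanging the two systems shows that $h_m^{-1}$ is continuous.
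\end{proof}

\end{document}
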